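\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Online Coloring of Graphs without Large Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm colors a graph of maximum degree $\Delta$ with $\Delta+1$ colors, even if the vertices arrive online. Johansson (1996) proved that $o(\Delta)$ colors suffice offline when the graph has no large clique. We show that this remains true online against an oblivious adversary. For $\Delta\ge(\log n)^{1+\Omega(1)}$, we give a randomized algorithm that colors every $n$-vertex $K_r$-free graph with $O\big(\Delta\sqrt{r\log\log\Delta/\log\Delta}\big)$ colors. This is $o(\Delta)$ for the same range of $r$ as Johansson's bound. For triangle-free graphs we obtain the optimal order $\Delta/\log\Delta$. For girth five and $\Delta\ge(\log n)^{\omega(1)}$ we obtain $(1+o(1))\Delta/\ln\Delta$, and we prove that no online algorithm has a better leading constant. Deterministic algorithms need $\Omega(\Delta)$ colors in all of these cases.

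The algorithms are built from a subroutine that selects a random independent set online. When it passes over a vertex, it raises the chances of that vertex's future neighbors. It correlates these raises negatively, so that two adjacent vertices rarely benefit together.
\end{abstract}

\section{Introduction}

Coloring a graph of maximum degree $\Delta$ with $\Delta+1$ colors is easy: visit the vertices in any order and give each the first color missing from its neighbors. Cliques show that this bound is tight. A long line of work shows that far fewer colors suffice once cliques are excluded. Kim~\cite{Kim95a} proved that graphs of girth five need only $(1+o(1))\Delta/\ln\Delta$ colors. Johansson~\cite{Joh96a,Joh96b} proved a bound of $O(\Delta/\log\Delta)$ for triangle-free graphs and $O(r\Delta\log\log\Delta/\log\Delta)$ for $K_r$-free graphs.

The greedy algorithm has one advantage over these results: it is \emph{online}. It colors each vertex on arrival, knowing only the edges to earlier vertices, and never changes a color. The proofs of Kim and Johansson instead process the whole graph in many rounds. For edge coloring, it was recently shown that online algorithms can nearly match the offline bound once $\Delta$ is large compared with $\log n$~\cite{BSVW24}. This settled a conjecture of Bar-Noy, Motwani, and Naor~\cite{BMN92}. We ask the corresponding question for vertex coloring: \emph{does Johansson's theorem hold online?}

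The difficulty is that an earlier vertex cannot prepare for a later one. An offline algorithm can inspect the neighborhood of a vertex $v$ and arrange for it to miss some color. An online algorithm must color that neighborhood before it learns that the set is a neighborhood at all. An adversary who sees the colors can exploit this to force $\Omega(\Delta)$ colors even at large girth. We therefore consider randomized algorithms and inputs that are fixed in advance.

\subsection{Our Contributions}

Throughout the paper, let $f=\Delta/\ln n$. Note that $\ln f=\Theta(\ln\Delta)$ when $\Delta\ge(\ln n)^{1+\Omega(1)}$. Our main result covers every clique size.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ and a randomized online algorithm with the following guarantee. For any $r\ge3$ and $f\ge C$, it colors any $n$-vertex $K_r$-free graph of maximum degree at most $\Delta$ with at most
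\[
C\,\Delta\sqrt{\frac{r\ln\ln f}{\ln f}}
\]
colors, with probability at least $1-1/n$.
\end{theorem}

To the best of our knowledge, no online algorithm was known to save a power of $\log\Delta$ over greedy for any $r\ge4$. Theorem~\ref{thm:main} does not match the offline bound: its saving is the square root of Johansson's. Without triangles, our bounds are tight.

\begin{theorem}\label{thm:sparse}
For any $\eps>0$ and all sufficiently large $f$, there are randomized online algorithms that, with probability at least $1-1/n$, use at most $(4+\eps)\Delta/\ln f$ colors on triangle-free graphs and at most $(1+\eps)\Delta/\ln f$ colors on graphs of girth at least five.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $g\ge5$ and $\eps>0$, and let $\Delta$ be sufficiently large. Consider graphs of girth at least $g$ and maximum degree at most $\Delta$.
\begin{enumerate}
\item[(a)] Every randomized online algorithm uses at least $(1-\eps)\Delta/\ln\Delta$ colors in expectation on some such graph with at most $\Delta^g$ vertices.
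\item[(b)] Every deterministic online algorithm uses more than $\Delta/3$ colors on some such graph with at most $\Delta^{g+1}$ vertices.
\end{enumerate}
\end{theorem}

Thus, for $\Delta^5\le n\le\exp(\Delta^{o(1)})$, the optimal number of colors for girth five is $(1+o(1))\Delta/\ln\Delta$. Offline, the optimal constant is only known to lie between $1/2$ and $1$~\cite{Bol81,Kim95a}. We also obtain a bound that needs no assumption on degrees. It is optimal even offline~\cite{Kim95b}.

\begin{theorem}\label{thm:n}
There is a randomized online algorithm that colors any $n$-vertex triangle-free graph with $O(\sqrt{n/\log n})$ colors in expectation.
\end{theorem}

All of the upper bounds use a subroutine that we call \emph{online independent selection} (OIS). It builds a single independent set that contains each vertex with probability well above $1/\Delta$. Section~\ref{sec:intro-ois} introduces it, and Section~\ref{sec:coloring} turns any OIS into a coloring algorithm at almost no loss. Section~\ref{sec:ois} constructs the subroutine; the construction for $K_r$-free graphs is our main technical contribution. Appendix~\ref{app:n} proves Theorem~\ref{thm:n}, and Appendix~\ref{app:hard} proves Theorem~\ref{thm:hard}.

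\subsection{Related Works}

\paragraph{Offline Coloring.}
Molloy~\cite{Mol19} extended Kim's constant to triangle-free graphs and gave a short proof of Johansson's $K_r$-free bound. A recent preprint~\cite{OAI26} proves the bound $O_r(\Delta/\log\Delta)$ conjectured by Alon, Krivelevich, and Sudakov~\cite{AKS99}. We borrow one idea from Johansson~\cite{Joh96b} (see also~\cite{BGG15}): split a neighborhood recursively around a few of its vertices, and boost one random piece. His argument controls the weight of a vertex's entire neighborhood before using that vertex, which an online algorithm cannot do.

\paragraph{Degenerate Graphs.}
The closest work concerns $d$-degenerate graphs. Martinsson~\cite{Mar25} bounded the fractional chromatic number of triangle-free ones by $(4+o(1))d/\ln d$, using a sequential process with martingale weights. Allen, Dhawan, and Noel~\cite{ADN26} showed that the constant is $1$ for girth five. Our warmup in Section~\ref{sec:warmup} is a variant of Martinsson's process, and its two guarantees are due to these papers. Brada\v{c}, Fox, Steiner, Sudakov, and Zhang~\cite{BFSSZ26} proved that triangle-free $d$-degenerate graphs have chromatic number $O(d/\log(d/\log n))$. The first part of Theorem~\ref{thm:sparse} should be viewed as an online version of their theorem. They also showed that Martinsson's bound does not extend to degenerate graphs of bounded clique number. Our proof of Theorem~\ref{thm:main} uses the bound on the number of \emph{later} neighbors, which degeneracy does not provide.

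\paragraph{Online Coloring.}
Deterministic online coloring of triangle-free graphs has been studied in terms of $n$~\cite{LST89,DKV13,GKMZ14,BFSSZ26}. Coloring the neighborhoods of randomly sampled vertices, as we do in Appendix~\ref{app:n}, is a standard device in randomized online coloring; see Vishwanathan~\cite{Vis92}. Peeling off one color class at a time follows the approach of Cohen, Peng, and Wajc~\cite{CPW19} to edge coloring, where martingale weights were later used in~\cite{BSVW24}. Dynamic algorithms for triangle-free coloring~\cite{AY26} may recolor vertices, which we do not allow.

\section{Preliminaries}

The input is a graph on the vertices $1,\dots,n$, which arrive in this order. Let $N^-(v)$ and $N^+(v)$ be the sets of earlier and later neighbors of $v$. When $v$ arrives, the algorithm learns $N^-(v)$ and must irrevocably give $v$ a color not used on $N^-(v)$. The graph and the order are independent of the algorithm's random bits. The algorithm knows $r$ and upper bounds $n\ge\Delta\ge2$ on the number of vertices and the maximum degree.

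We use two standard Chernoff bounds, for $0<\eps<1$. If $Z$ is a sum of independent Bernoulli variables with $\E Z\le(1-\eps)d$, then
\begin{equation}\label{eq:upper}
\Pr[Z\ge d]\le e^{-\eps^2d/2}.
\end{equation}
If $X_1,\dots,X_m\in[0,d]$ and each has conditional expectation at least $\mu$ given the preceding ones, then
\begin{equation}\label{eq:lower}
\Pr\Big[\sum_{c}X_c\le(1-\eps)m\mu\Big]\le e^{-\eps^2m\mu/(2d)}.
\end{equation}

\section{Online Independent Selection: An Introduction}\label{sec:intro-ois}

A coloring with $\Delta/\sigma$ colors has classes of average density $\sigma/\Delta$. We first ask how to build one such class. The discussion before Definition~\ref{def:ois} is only motivation.

\paragraph{Independent Attempts.}
Suppose each vertex tries to join the class with probability $t/\Delta$ and succeeds if no earlier neighbor has joined. A vertex may then be blocked with probability about $1-e^{-t}$. Raising $t$ above a constant does not help.

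\paragraph{Compensation.}
Instead, let a vertex that escapes being blocked try harder. Give it a weight that drops to zero when a neighbor joins and grows otherwise, so that its mean stays fixed. The surviving weights grow to about $e^t$, which is affordable for $t$ up to about $\ln\Delta$. This is Martinsson's process, and it works for triangle-free graphs.

\paragraph{Compensation with Triangles.}
Now suppose that two adjacent vertices have many common earlier neighbors. They are compensated for the same risks, so their weights are large at the same time. The earlier of the two then blocks the later one exactly when the later one needs to be selected.

\begin{quote}
\emph{Can we compensate each vertex in full, while rarely compensating two adjacent vertices together?}
\end{quote}

We do so by letting each vertex compensate only one random piece of its later neighborhood. The pieces are formed online and contain few edges.

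\begin{definition}[$(d,\sigma)$-OIS]\label{def:ois}
Let $\mathcal G$ be a class of graphs closed under taking induced subgraphs. A $(d,\sigma)$-OIS for $\mathcal G$ is a randomized online algorithm that selects or rejects each vertex on arrival. On any graph in $\mathcal G$ of maximum degree at most $d$, the selected vertices must be independent, and each vertex must be selected with probability at least $\sigma/d$.
\end{definition}

\begin{theorem}\label{thm:ois}
There is a $(d,\sigma)$-OIS in each of the following cases, where $o(1)$ refers to $d\to\infty$.
\begin{enumerate}
\item[(a)] Triangle-free graphs, with $\sigma=(1/4-o(1))\ln d$.
\item[(b)] Graphs of girth at least five, with $\sigma=(1-o(1))\ln d$.
\item[(c)] $K_r$-free graphs, for $r\ge3$ and $d\ge16$, with $\sigma=J/32$, where
$J=\big\lfloor\sqrt{\ln d/(8r\ln\ln d)}\big\rfloor$.
\end{enumerate}
In (a) and (b), it suffices that every vertex has at most $d$ earlier neighbors.
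\end{theorem}

\section{Online Coloring}\label{sec:coloring}

This section uses an OIS as a black box and derives Theorems~\ref{thm:main} and~\ref{thm:sparse}.

\begin{lemma}\label{lem:reduction}
Let $0<\eps\le1/10$, and let $d$ satisfy $(d+1)e^{-\eps^2d/2}\le\eps$. Suppose $\mathcal G$ has a $(d,\sigma)$-OIS with $1\le\sigma\le d$, and $\Delta\ge6\eps^{-4}d\sigma\ln n$. Then graphs in $\mathcal G$ of maximum degree at most $\Delta$ can be colored online with at most $(1+13\eps)\Delta/\sigma$ colors, with probability at least $1-1/n$.
\end{lemma}

\subsection{The Algorithm}

Each color runs its own copy of the OIS on a sparse random sample of the vertices that earlier colors did not take. Sampling ensures that a single color has little effect on any neighborhood.

Let $\Delta_\ell=(1-\eps)^\ell\Delta$ and $\mu=(1-4\eps)\sigma$. There is one \emph{phase} for each integer $\ell\ge0$ with $\Delta_\ell>\eps\Delta/\sigma$. Phase $\ell$ has $m_\ell$ colors and sampling rate $\rho_\ell$, where
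\[
m_\ell=\Big\lceil\frac{\eps\Delta_\ell}{(1-\eps)\mu}\Big\rceil,
\qquad
\rho_\ell=\frac{(1-\eps)d}{\Delta_\ell}\le 1.
\]

\begin{algo}[Online coloring]\label{alg:color}
When $v$ arrives, go through the colors in order of phase until $v$ is colored. For a color $c$ in phase $\ell$:
\begin{enumerate}
\item Add $v$ to the sample $S_c$ with probability $\rho_\ell$.
\item If $v\in S_c$, and neither $v$ nor any of its neighbors in $S_c$ currently has more than $d$ neighbors in $S_c$, pass $v$ to the OIS of color $c$.
\item If that OIS selects $v$, give $v$ color $c$.
\end{enumerate}
If no color takes $v$, color it greedily from a separate palette.
\end{algo}

The vertices passed to any one OIS induce a graph of maximum degree at most $d$. Indeed, for a passed vertex $u$, consider the test in Step~2 at the last passed vertex among $u$ and its neighbors. Hence the coloring is always proper.

\subsection{Analysis: Proof of Lemma~\ref{lem:reduction}}

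The outcome for color $c$ does not depend on later colors. We may therefore reveal the randomness one color at a time on the whole graph. The input to each OIS is then fixed before its own random bits are drawn.

Suppose that, at the start of phase $\ell$, every vertex has at most $\Delta_\ell$ uncolored neighbors. This holds for $\ell=0$. We show that, with high probability, it holds for $\ell+1$ at the end of the phase.

\paragraph{One Color.}
Fix a color $c$ of the phase, and let $\eta=e^{-\eps^2d/2}$. By Eqn.~\eqref{eq:upper}, any given vertex has $d$ or more sampled neighbors with probability at most $\eta$. A sampled vertex therefore fails the test in Step~2 with probability at most $(1+\rho_\ell\Delta_\ell)\eta\le\eps$. So each uncolored vertex receives color $c$ with probability at least $\rho_\ell(1-\eps)\sigma/d$.

Let $v$ have more than $\Delta_{\ell+1}$ uncolored neighbors. Let $X$ be the number of them that receive color $c$, and let $Z\ge X$ be the number that are sampled. Then $\E X\ge(1-\eps)^3\sigma$. Moreover, $\E[Z\one(Z>d)]\le\rho_\ell\Delta_\ell\eta\le\eps$. Since $\sigma\ge1$, we get
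\[
\E\min\{X,d\}\ge(1-\eps)^3\sigma-\eps\ge\mu.
\]

\paragraph{One Phase.}
Let $X_c=\min\{X,d\}$ if $v$ has more than $\Delta_{\ell+1}$ uncolored neighbors before color $c$, and let $X_c=d$ otherwise. If $v$ still has more than $\Delta_{\ell+1}$ at the end of the phase, then $\sum_cX_c<\eps\Delta_\ell\le(1-\eps)m_\ell\mu$. By Eqn.~\eqref{eq:lower}, this has probability at most
\[
\exp\Big(-\frac{\eps^3\Delta_\ell}{2d}\Big)\le\exp\Big(-\frac{\eps^4\Delta}{2d\sigma}\Big)\le n^{-3}.
\]

\paragraph{Counting Colors.}
The number of phases is at most $1+\eps^{-1}\ln(\sigma/\eps)\le2d/\eps^2\le\eps\Delta/\sigma\le n$. By a union bound over vertices and phases, all phases succeed with probability at least $1-1/n$. In that case the greedy step uses at most $\eps\Delta/\sigma+1\le2\eps\Delta/\sigma$ colors. The total is at most
\[
\frac{\Delta}{(1-\eps)\mu}+\frac{3\eps\Delta}{\sigma}\le(1+13\eps)\frac{\Delta}{\sigma}.
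\]
This proves Lemma~\ref{lem:reduction}. \qed

\subsection{Choosing the Parameters}

For Theorem~\ref{thm:sparse}, take $d=\lfloor f^{1-\eps}\rfloor$ and apply Theorem~\ref{thm:ois}(a) or (b). Since $1\le\sigma\le\ln d$, the hypotheses of Lemma~\ref{lem:reduction} hold for large $f$. Rescaling $\eps$ gives the theorem.

For Theorem~\ref{thm:main}, take $\eps=1/10$ and $d=\lfloor\sqrt f\rfloor$, and let $J$ be as in Theorem~\ref{thm:ois}(c). If $J<32$, then $r\ln\ln f/\ln f=\Omega(1)$ and the greedy algorithm suffices. Otherwise $1\le\sigma\le\ln d$, and Lemma~\ref{lem:reduction} gives $O(\Delta/J)$ colors, as claimed.

\section{Online Independent Selection: In Detail}\label{sec:ois}

Both constructions give each vertex $v$ a \emph{weight} $Y_v$, initially $1$. In \emph{step} $u$, vertex $u$ is \emph{selected}, \emph{fires}, or \emph{idles}, and the weights of the vertices in $N^+(u)$ are updated. Selection sets these weights to zero, so the selected vertices are independent. Firing provides compensation, and idling changes nothing.

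We write $Y_v^b$ for the weight of $v$ just before step $b$, and abbreviate the final weight $Y_v^v$ as $Y_v$. The \emph{stage} of $v$ is the number of vertices in $N^-(v)$ that have fired so far.

The description updates vertices that have not arrived yet, which is convenient for the analysis. In the online implementation, $v$ performs its updates when it arrives, going through $N^-(v)$ in order. Each update of $v$ will depend only on $v$ and on vertices that arrived before it.

\subsection{Warmup: Graphs without Triangles}\label{sec:warmup}

Fix a small $\eps>0$, and let $\theta=1/\eps$ and $J=\lfloor(1-\eps)\theta\ln d\rfloor$. Let $\alpha=\mu/((1+\theta)d)$, where $\mu\le J$ is chosen below.

\begin{algo}[Warmup OIS]
In step $u$:
\begin{enumerate}
\item With probability $\alpha Y_u$, select $u$ and set the weights in $N^+(u)$ to zero.
\item With probability $\theta\alpha Y_u$, fire and multiply the weights in $N^+(u)$ by $1+1/\theta$. Then set to zero the weight of each such vertex whose stage exceeds $J$.
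\item Otherwise, idle.
\end{enumerate}
\end{algo}

All weights are at most $(1+1/\theta)^J\le d^{1-\eps}$, so the probabilities are well defined for large $d$.

\begin{proof}[Proof of Theorem~\ref{thm:ois}(a) and (b)]
Fix $v$, and let $\tilde Y$ be the weight it would have if we never set it to zero for exceeding stage $J$. This change does not affect earlier vertices. Each step multiplies $\tilde Y$ by a factor of conditional mean $1$. Hence its final value is the density of a probability measure $\tilde{\mathbb P}$. Writing $N$ for the final stage of $v$, we have $\E Y_v=\tilde{\mathbb P}[N\le J]$.

Let $U\subseteq N^-(v)$ have size $k$, where $k=1$ in case (a). We claim that
\begin{equation}\label{eq:moment}
\tilde{\mathbb P}[\text{all vertices of $U$ fire}]\le((1+\theta)\alpha)^k.
\end{equation}
Consider the product of $\tilde Y$ with one factor for each $u\in U$. The factor is $(1+\theta)\alpha$ times the current weight of $u$ before step $u$, and it is $\one(u\text{ fired})$ afterwards.

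By the girth assumption, a vertex outside $U\cup\{v\}$ has at most one neighbor in $U\cup\{v\}$. Its step therefore does not increase the product in expectation. A vertex $u\in U$ has no neighbor in $U$, and its step preserves the expectation because $\theta\alpha Y_u(1+1/\theta)=(1+\theta)\alpha Y_u$. So the product is a supermartingale, which proves Eqn.~\eqref{eq:moment}.

Summing over $U$, the $\tilde{\mathbb P}$-expectation of $\binom Nk$ is at most $\mu^k/k!$. Markov's inequality gives
\[
\tilde{\mathbb P}[N>J]\le\Big(\frac{\mu}{J+2-k}\Big)^k.
\]
In case (a), take $\mu=J/2$, so that $\E Y_v\ge1/2$. In case (b), take $\mu=(1-2\eps)J$ and $k=\lceil\eps J\rceil$, so that $\E Y_v=1-o(1)$. Vertex $v$ is selected with probability $\alpha\E Y_v$. This is $(1/4-O(\eps))\ln d/d$ in case (a) and $(1-O(\eps))\ln d/d$ in case (b). Letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Splitting a Neighborhood Online}

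In a $K_r$-free graph, $N^+(u)$ induces a $K_{r-1}$-free graph. The next lemma splits it into pieces and represents each piece by an interval. A firing vertex will compensate the piece whose interval contains a random point. The \emph{predecessors} of $v$ are the vertices that arrive before it.

\begin{lemma}\label{lem:split}
Let $r\ge3$, let $W>0$, and let $K\ge1$ be an integer. Suppose that a $K_{r-1}$-free graph with positive vertex weights arrives online. There is a randomized online procedure that assigns an interval $I(v)\subseteq[0,1)$ to each vertex $v$ whose predecessors have total weight less than $W$. Any two intervals are equal or disjoint, and:
\begin{enumerate}
\item[(i)] $|I(v)|\ge r^{-2}K^{-(r-3)}$;
\item[(ii)] the predecessors of $v$ with interval $I(v)$ have total weight at most $r^2W|I(v)|$;
\item[(iii)] if $m(v)$ is the total weight of those among them that are adjacent to $v$, then
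\[
\E\big[m(v)/|I(v)|\big]\le r^3W/K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a tree of \emph{cells} with depths $0,\dots,r-3$. A cell of depth $i$ accepts a new member as long as its current members have total weight less than $W/K^i$. It owns an interval of length $r^{-2}K^{-i}$.

A cell of depth $i<r-3$ lays out its members on $[0,\infty)$ in arrival order, as consecutive segments whose lengths are their weights. It also draws $K$ independent uniform points in $[0,W/K^i)$. The member that covers the $k$-th point, once it exists, is the cell's $k$-th \emph{center}.

A new vertex $v$ joins the root if the root accepts it; otherwise it gets no interval. After joining a cell of depth less than $r-3$, it checks whether it is adjacent to an earlier member that is a center. If so, let $k$ be the least index of such a center. Then $v$ also joins the most recent child cell with index $k$. A new child with index $k$ is opened if there is none or if the most recent one does not accept $v$. If there is no such center, or if $v$ reaches depth $r-3$, then $v$ \emph{stops}. Its interval is that of the cell where it stops.

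\emph{The intervals fit.} Let $n_i$ be the number of cells of depth $i$. At most $Kn_i$ cells of depth $i+1$ are the most recent child for their parent and index. Every other cell of depth $i+1$ has weight at least $W/K^{i+1}$, and its members precede some vertex accepted by the root. Cells of equal depth are disjoint, so there are at most $K^{i+1}$ of these. By induction, $n_i\le(i+1)K^i$. The total length needed is at most $\sum_{i=0}^{r-3}(i+1)/r^2\le1$. We can therefore allocate disjoint intervals as the cells open.

\emph{The three properties.} Property (i) is immediate. If $v$ stops at depth $i$, the earlier members of its cell weigh less than $W/K^i=r^2W|I(v)|$, which gives (ii).

For (iii), note that all members of a cell of depth $i$ are adjacent to $i$ centers, one from each ancestor cell, and these centers form a clique. Since the graph is $K_{r-1}$-free, a cell of depth $r-3$ contains no edge. So $m(v)=0$ if $v$ stops there.

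Now fix $i<r-3$, and condition on the points of all cells of depth less than $i$. This determines the cell of depth $i$ that $v$ joins, if any, together with its earlier members. Let $x\cdot W/K^i$ be the weight of those members that are adjacent to $v$. Their segments lie in $[0,W/K^i)$, so $v$ stops in this cell with probability $(1-x)^K$. If it does, then $m(v)/|I(v)|\le xr^2W$. Since $x(1-x)^K\le1/K$, depth $i$ contributes at most $r^2W/K$ to the expectation. Summing over $i$ gives (iii).
\end{proof}

\subsection{Graphs without Large Cliques: Proof of Theorem~\ref{thm:ois}(c)}

We cannot bound the total weight of $N^+(u)$ when $u$ arrives. Worse, this weight can be far larger than $d$ in exactly the outcomes that matter to a given $v\in N^+(u)$. The reason is that vertices sharing many neighbors with $v$ are compensated together with it. We deal with this by splitting the vertices of each stage separately, with a budget that grows with the stage.

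Let $J$ be as in the theorem. We may assume $J\ge1$. Set
\[
\alpha=\frac{J}{16d},\qquad \Lambda=(Jr)^4,\qquad K=\Lambda^J,\qquad W_j=Jd\,\Lambda^j .
\]
Two vertices are in \emph{conflict} if some common earlier neighbor has already fired.

\begin{algo}[OIS for $K_r$-free graphs]\label{alg:ois}
In step $u$:
\begin{enumerate}
\item Call $v\in N^+(u)$ \emph{eligible} if its weight is positive, its stage is less than $J$, and it is not in conflict with $u$.
\item For each $j<J$, run Lemma~\ref{lem:split} with fresh randomness on the eligible vertices of stage $j$, using their current weights and the parameters $W_j$ and $K$. Map the resulting intervals linearly from $[0,1)$ into $[j/J,(j+1)/J)$. A vertex that receives an interval $I(v)$ is \emph{served}.
\item With probability $\alpha Y_u$, select $u$ and set the weights in $N^+(u)$ to zero.
\item With probability $\alpha Y_u$, fire. Draw $\xi\in[0,1)$ uniformly. Multiply the weight of each served $v$ with $\xi\in I(v)$ by $2/|I(v)|$, and set all other weights in $N^+(u)$ to zero.
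\item Otherwise, idle.
\end{enumerate}
\end{algo}

By Lemma~\ref{lem:split}(i), each multiplier is at most $2Jr^2K^{r-3}\le K^r$. A vertex survives at most $J$ firings. Since $Jr\le\ln d$, every weight is at most
\[
K^{rJ}=(Jr)^{4rJ^2}\le\exp(4rJ^2\ln\ln d)\le\sqrt d .
\]
Thus $2\alpha Y_u\le1$, and the algorithm is well defined.

Fix $v$. It is selected with probability $\alpha\E Y_v$, so it suffices to show that $\E Y_v\ge1/2$. For $u\in N^-(v)$, write
\[
Q_u=2\alpha Y_uY_v^u .
\]
If $v$ is served in step $u$, its weight is multiplied by a factor of conditional mean $(1-2\alpha Y_u)+2\alpha Y_u=1$. Otherwise the mean is $1-2\alpha Y_u$. Therefore
\begin{equation}\label{eq:loss}
\E Y_v=1-\sum_{u\in N^-(v)}\E\big[Q_u\one(v\text{ is not served in step }u)\big].
\end{equation}
A vertex of positive weight can go unserved for three reasons, which we bound in turn. Each bound uses the following observation.

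\begin{lemma}\label{lem:super}
Let $S$ be a set of vertices and let $a\le\min S$. Then
\[
Z_b=\prod_{w\in S}Y_w^b\cdot\one\big(\text{no vertex $z$ with $a\le z<b$ that has at least two neighbors in $S$ fires}\big)
\]
is a supermartingale for $b=a,\dots,\min S$.
\end{lemma}

\begin{proof}
If $z$ has at most one neighbor in $S$, its step multiplies $Z$ by a factor of conditional mean at most $1$. Otherwise $Z$ is unchanged if $z$ idles, and becomes zero if $z$ fires or is selected.
\end{proof}

Applying the lemma to $S=\{u,v\}$ and $a=1$ gives
\begin{equation}\label{eq:R}
\sum_{u\in N^-(v)}\E\big[Q_u\one(\text{$u,v$ are not in conflict before step $u$})\big]\le R,
\qquad\text{where } R=2\alpha d=\frac J8 .
\end{equation}

\paragraph{Case 1: $v$ has stage $J$ and is not in conflict with $u$.}
Let $A_j=\sum_u\E[Q_u\one(v\text{ has stage $j$ before step }u)]$. Let $B_j\le A_j$ be the same sum restricted to outcomes with no conflict between $u$ and $v$. The loss in this case is $B_J$.

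For $1\le j\le J$, follow the expectation of the weight of $v$ times the indicator that its stage is $j$. It starts at zero and stays nonnegative. Over all steps, it loses $A_j$ through selections and firings while $v$ has stage $j$. It gains at most $B_{j-1}$ through firings that $v$ survives at stage $j-1$. Hence $B_j\le A_j\le B_{j-1}$. By Eqn.~\eqref{eq:R}, $\sum_{j=0}^JB_j\le R$. The loss is therefore
\[
B_J\le\frac{R}{J+1}\le\frac18 .
\]

\paragraph{Case 2: $v$ is in conflict with $u$.}
Let $z$ be the last common earlier neighbor of $u$ and $v$ that fired. Applying Lemma~\ref{lem:super} to $\{u,v\}$ with $a=z+1$, the loss is at most
\begin{equation}\label{eq:conflict}
2\alpha\sum_{z\in N^-(v)}\E\Big[\one(z\text{ fires})\,Y_v^{z+1}\sum_{u\in N^+(z)\cap N^-(v)}Y_u^{z+1}\Big].
\end{equation}
Fix $z$, and condition on the earlier steps and on the intervals of step $z$. The term vanishes unless $v$ is served in step $z$. Suppose it is served, at stage $j$.

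With probability $\alpha Y_z|I(v)|$, vertex $z$ fires and $\xi\in I(v)$. In that event $Y_v^{z+1}=2Y_v^z/|I(v)|$, and the inner sum equals $2m(v)/|I(v)|$. So the conditional expectation is $Q_z\cdot2m(v)/|I(v)|$. We now average over the intervals. By Lemma~\ref{lem:split}(iii) and the rescaling by $1/J$,
\[
\E\Big[\frac{2m(v)}{|I(v)|}\Big]\le\frac{2Jr^3W_j}{K}\le\frac{2J^2r^3d}{\Lambda}=\frac{2d}{J^2r}.
\]
A vertex served in step $z$ is not in conflict with $z$. By Eqn.~\eqref{eq:R}, the loss in Eqn.~\eqref{eq:conflict} is at most
\[
2\alpha\cdot\frac{2d}{J^2r}\cdot R=\frac1{32r}.
\]

\paragraph{Case 3: $v$ is eligible but the budget is exhausted.}
Let $s$ be the stage of $v$ before step $u$. The eligible vertices $w<v$ of stage $s$ in $N^+(u)$ have total weight at least $W_s$. So the loss is at most
\begin{equation}\label{eq:budget}
2\alpha\sum_{u\in N^-(v)}\ \sum_{\substack{w\in N^+(u)\\ w<v}}
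\E\Big[\frac{Y_uY_v^uY_w^u}{W_s}\,\one(\text{neither $v$ nor $w$ is in conflict with $u$})\Big].
\end{equation}
All conflicts here refer to the time just before step $u$.

First consider the outcomes in which $v$ and $w$ are not in conflict either. Apply Lemma~\ref{lem:super} to $\{u,v,w\}$ with $a=1$. Since $W_s\ge W_0$ and $|N^+(u)|\le d$, these outcomes contribute at most $Rd/W_0=1/8$.

In the remaining outcomes, let $z<u$ be the last common neighbor of $v$ and $w$ that fired. Let $j$ be the stage of $v$ before step $z$, so that $W_s\ge\Lambda W_j$. Let $Z$ denote the supermartingale of Lemma~\ref{lem:super} for $S=\{u,v\}$ and $a=1$. No vertex strictly between $z$ and $u$ that fires has two neighbors in $\{u,v,w\}$. Applying the lemma to this triple with $a=z+1$, these outcomes contribute at most
\[
2\alpha\sum_{u\in N^-(v)}\ \sum_{\substack{z\in N^-(v)\\ z<u}}
\E\Big[\one(z\text{ fires})\,Z_{z+1}\cdot\frac{1}{\Lambda W_j}\sum_{\substack{w\in N^+(z)\\ w<v}}Y_w^{z+1}\Big].
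\]
If $z$ fires and $Z_{z+1}>0$, then every $w\in N^+(z)$ of positive weight has the same interval as $v$. By Lemma~\ref{lem:split}(ii) and the rescaling, the innermost sum is then at most $2Jr^2W_j$.

Next, $Z$ vanishes once more than $J$ earlier neighbors of $v$ have fired. For each $i\le J$, apply optional stopping just after the $i$-th of these firings. This gives $\sum_z\E[\one(z\text{ fires})Z_{z+1}]\le J$ for each $u$. So these outcomes contribute at most
\[
R\cdot J\cdot\frac{2Jr^2}{\Lambda}=\frac1{4Jr^2}.
\]

\paragraph{Total Loss.}
Since $r\ge3$, the three cases add up to at most $\frac18+\frac1{96}+\frac18+\frac1{36}<\frac12$. By Eqn.~\eqref{eq:loss}, $\E Y_v\ge1/2$. Hence $v$ is selected with probability at least $\alpha/2=J/(32d)$. \qed

\section{Conclusion}

We showed that excluding a clique lets a randomized online algorithm save a power of $\log\Delta$ over greedy, provided that $\Delta\ge(\log n)^{1+\Omega(1)}$. The saving is optimal up to a constant for triangle-free graphs, and asymptotically optimal for girth five.

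For fixed $r\ge4$, a gap remains between $\Delta/\log\Delta$ and $\Delta\sqrt{\log\log\Delta/\log\Delta}$. The square root has a single source. Each of the $J$ firings that a vertex survives may multiply its weight by $\exp(\Theta(rJ\log(Jr)))$, because the budgets $W_j$ grow geometrically. An OIS that shares this cost across firings would improve Theorem~\ref{thm:main} directly through Lemma~\ref{lem:reduction}. It would also be interesting to find the best constant for triangle-free graphs, and the smallest $\Delta$, as a function of $n$, for which $o(\Delta)$ colors suffice.

\appendix

\section{Triangle-Free Graphs of Unbounded Degree}\label{app:n}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Let $n_i=n/4^i$, and let $n^*$ be a large constant. There is one round for each $i\ge0$ with $n_i\ge n^*$. Each round has its own colors, and its input is the stream of vertices that earlier rounds left uncolored. Let $d_i=\lceil\sqrt{n_i\ln n_i}\rceil$ and $\sigma_i=(\ln d_i)/5$. Round $i$ does the following.
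\begin{enumerate}
\item It marks each vertex of its input independently with probability $2/d_i$, and reserves one color for each marked vertex. A vertex with an earlier marked neighbor takes the color reserved for the first such neighbor.
\item It passes every vertex that has at most $d_i$ earlier neighbors in its input to each of $\lceil2d_i/\sigma_i\rceil$ independent copies of the OIS in Theorem~\ref{thm:ois}(a). Each copy has one color. A vertex that is still uncolored takes the color of a copy that selects it, if there is one.
\end{enumerate}
A vertex left over after all rounds gets a new color. The coloring is proper because neighborhoods in a triangle-free graph are independent.

Condition on the earlier rounds. A vertex with more than $d_i$ earlier neighbors in the input is missed by the first rule with probability at most $e^{-2}$. Any other vertex is missed by the second rule with probability at most $e^{-2}$. Since $e^{-2}<1/4$, the input to round $i$ has at most $n_i$ vertices in expectation. The expected number of colors in round $i$ is therefore at most
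\[
\frac{2n_i}{d_i}+\frac{2d_i}{\sigma_i}+1=O\Big(\sqrt{n_i/\ln n_i}\Big).
\]
These bounds decrease geometrically, and at most $n^*$ vertices are left over in expectation.
\end{proof}

\section{Hard Instances}\label{app:hard}

\subsection{Randomized Algorithms}

The argument is a weighted form of the analysis of greedy coloring on random graphs~\cite{GM75}. We choose the edge probabilities so that almost all of the degree bound is spent on earlier neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Assume $\eps<1/4$. Let $N=\Delta^g$ and $n=\lfloor(1-e^{2-1/\eps})N\rfloor$. Give vertex $i\in\{1,\dots,n\}$ the \emph{mass} $q_i=\eps\Delta/(N-i)$. As $\Delta\to\infty$, the total mass is $Q=(1-2\eps+o(1))\Delta$, and $q_{\max}=O(\Delta/N)$.

Form a random graph $G_0$ by joining each pair $i<j$ independently with probability $q_i$. The expected degree of $i$ is at most $Q+q_i(n-i)\le(1-\eps/2)\Delta$.

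Call $j$ \emph{bad} if, in the graph induced by $\{1,\dots,j\}$, it lies on a cycle of length less than $g$, or it or one of its neighbors has degree greater than $\Delta$. The first event has probability at most $\sum_{\ell<g}N^{\ell-1}q_{\max}^\ell=O(1/\Delta)$. By Eqn.~\eqref{eq:upper}, the second has probability at most $(1+\Delta)e^{-\eps^2\Delta/8}$. We present only the vertices that are not bad. They induce a graph of girth at least $g$ and maximum degree at most $\Delta$.

Let $T=(1+\eps)\ln\Delta$, and call a color \emph{heavy} if its vertices currently have total mass at least $T$. There are at most $\Delta$ heavy colors at any time. The edges of $G_0$ from $j$ to earlier vertices are independent of the algorithm's state before $j$. So $j$ has no neighbor of a given heavy color with probability at most $e^{-T}$. Hence $j$ receives an already heavy color with probability at most $\Delta e^{-T}=\Delta^{-\eps}$.

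Each color collects mass at most $T+q_{\max}$ from vertices that receive it while it is not heavy. If the algorithm uses $k$ colors, it follows that
\[
\E[k]\,(T+q_{\max})\ge\sum_jq_j\big(1-\Pr[j\text{ is bad}]-\Delta^{-\eps}\big)=(1-o(1))Q .
\]
Thus $\E[k]\ge(1-4\eps)\Delta/\ln\Delta$ for large $\Delta$. Some fixed input attains this bound. Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Deterministic Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Let $k=\lfloor\Delta/3\rfloor$, and suppose the algorithm never uses more than $k$ colors. Call a vertex \emph{open} if its degree is less than $\Delta$. Call a color \emph{full} if it has at least $\Delta^g$ open vertices.

The adversary joins each new vertex to one open vertex of every full color. It chooses these neighbors one by one, at pairwise distance at least $g-1$. This is possible because a ball of radius $g-2$ has fewer than $\Delta^{g-1}$ vertices, so earlier choices exclude fewer than $k\Delta^{g-1}<\Delta^g$ candidates. The graph keeps girth at least $g$ and maximum degree at most $\Delta$.

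A new vertex cannot receive a full color, so no color ever has more than $\Delta^g$ open vertices. After $n$ arrivals there are at most $kn$ edges. A vertex that is not open has at least $\Delta-k\ge2k$ later neighbors, so there are at most $n/2$ such vertices. Therefore $n/2\le k\Delta^g$, which fails for $n=\Delta^{g+1}$.
\end{proof}

\end{document}
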